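# On the Weak Trajectory of a Tunneling Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle escaping from a metastable well has been argued to follow a complex classical trajectory, visible to a weak measurement, whose imaginary part becomes exponentially large just before the escape. I calculate the weak value of the position from the Schrödinger equation, for the metastable ground states of quartic and cubic potentials, with a proven error of order $\hbar$. The answer is the classical trajectory with each pole replaced by the Fourier transform of a power of the barrier's reflection amplitude. A measurement of fixed, finite duration does see the complex path. However, the spike in the imaginary part is independent of the tunneling time. Its height is of order $\hbar^{-1/2}$ for the quartic potential and $\hbar^{-1}$ for the cubic, and I find its shape. Before the spike, an instantaneous measurement is dominated by real orbits outside the barrier, which the tunneling saddle does not describe.

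---

Tunneling rates have been calculated successfully for almost a century, but a rate says nothing about where the particle was before it escaped. An ordinary position measurement cannot tell us, since it destroys the state that was about to decay. A weak measurement can [1]. One couples the particle feebly to a pointer, keeps the runs in which it is later detected outside the barrier, and averages the readings. The result is a complex number, the weak value. As the time of measurement is varied, it traces out a *weak trajectory*.

In the path integral, the weak value is an average of $x(t)$ over histories, so it is natural to identify it with the dominant saddle point [2]. Turok [3] found complex saddles for tunneling in quartic and cubic potentials. For a tunneling time $T$, their imaginary parts reach $T/\ln T$ and $(T/\ln T)^2$ respectively, shortly before the particle emerges. Since a typical $T$ is exponentially large in $1/\hbar$, he concluded that the effect on a pointer diverges as $\hbar\to0$.

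Much has since been learned about such saddles. Cherman and Ünsal [4] observed that the instanton becomes a distribution when continued to real time. Real-time saddles reproduce the standard decay rate and WKB wavefunction [5,6]. Janssen and collaborators [7] studied their prefactors, leaving open the general question of which saddles contribute, and Feldbrugge [8] has addressed that question by resurgence for a solvable barrier. Nishimura, Sakai and Yosprakob [9] computed weak trajectories numerically at finite $T$ and $\hbar$, and found that several saddles can matter. That the singularities of a trajectory govern its response to a weak, rapid force goes back to Ivlev and Mel'nikov [10]. I know of no controlled calculation of the weak trajectory of a decaying state, and the near-singular saddle is a reason to want one. Here I give such a calculation, without assuming that any saddle dominates.

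Consider first the quartic potential, in the units of Ref. [3]:
$$H=-\tfrac12\hbar^2\partial_x^2+V,\qquad V=\tfrac12(x^2-x^4),$$
with $\hbar$ dimensionless. A classical particle reaches infinity in finite time, so I impose outgoing conditions there and write $U(t)$ for the resulting evolution. The metastable ground state $\phi$ is the lowest resonance. It is even and square integrable, and its energy is $E_0=\hbar/2+O(\hbar^2)$, with an exponentially small imaginary part [11]. This is the state which Turok's initial Gaussian approximates.

Like him, I post-select at $x=+\infty$. Let $\ell(\Psi)$ be the amplitude of the outgoing wave there, with $\ell(\phi)=1$. If the particle is detected at time $T$ and weakly measured a time $s$ earlier, then
$$x_w(s)=\frac{\ell\big(U(s)\,x\,U(T-s)\phi\big)}{\ell\big(U(T)\phi\big)}=e^{iE_0s/\hbar}\,\ell\big(U(s)\,x\phi\big).\tag{1}$$
The tunneling time has dropped out. To define $x\phi$, I cut off the coupling at $|x|=R$ and send $R\to\infty$ at fixed $\hbar$, in the sense of distributions in $s$.

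As $T\to\infty$, Turok's solution tends to $x_c(s-i0)$, where $x_c(t)=1/\sin t$ has zero energy. Three features of $x_c$ will matter, and I name them so that the formulas carry over to the cubic potential:

- the spacing of its poles, $\tau_0=\pi$;
- the sign $\kappa=-1$ in $x_c(t+\tau_0)=x_c(-t)=\kappa x_c(t)$;
- the residue $a(\Omega)=1$ of $e^{i\Omega t}x_c(t)$ at $t=0$.

The singular part of $x_c(s-i0)$ at $s=k\tau_0$ is $\kappa^k\Pi_k(s)$, where
$$\Pi_k(s)=i\int_0^\infty a(\Omega)\,e^{ik\tau_0\Omega}\,e^{-i\Omega s}\,d\Omega=\frac1{s-k\pi-i0}.\tag{2}$$

The quantum counterpart of $e^{i\tau_0\Omega}$ comes from the equation $\hbar^2\psi''+Q\psi=0$, with $Q=2(E-V)$. Put $p=\sqrt{-2V}$ and $t=\int_x^\infty dx/p$, so that $x=x_c(t)$. Let $\Phi=\int p\,dx$, measured from the exit point of the barrier, and set
$$e_\pm=p^{-1/2}e^{\pm i(\Phi-Et)/\hbar}.$$
There are solutions $\psi_+,\psi_-,\psi_u,\psi_d$, entire in $x$ and $E$, which decay along $\arg x=\pi/6,-\pi/6,\pi/2,-\pi/2$ respectively [12]. At angles less than $\pi/2$ from these directions they are asymptotic to $e_+,e_-,e_-,e_+$. The relative error is $O(t^3)$ at fixed $E$ and $\hbar$, and the same holds for their derivatives. Consequently
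$$\psi_d=\psi_++C(E)\,\psi_-,\tag{3}$$
and likewise $\psi_u-\psi_-$ is a multiple of $\psi_+$. Since $\psi_+$ is outgoing and $\psi_-$ incoming, $1/C$ is an amplitude for reflection from the outside of the barrier.

I write $\chi_\pm$ and $\chi_d$ for the solutions at $E=E_0$, so $\phi=\chi_+$, and put $C_0=C(E_0)$. Because $\psi_u(x)=-\psi_d(-x)$, the solution $\psi_d-\psi_u$ is even, with incoming amplitude $C-1$. At $E_0$ the even solution is outgoing, so $C_0=1$. Finally, let
$$\rho(\Omega)=C_0/C(E_0+\hbar\Omega).$$

The main result can now be stated. *Fix $s_1>0$ and an integer $K\ge0$ with $(K+1)\tau_0>s_1$. Then, uniformly for $0<s\le s_1$ and for every $T>s$,*
$$\boxed{\begin{aligned}x_w(s)&=x_c(s-i0)+\sum_{k=1}^K\kappa^k\big[F_k(s)-\Pi_k(s)\big]+O(\hbar),\\ F_k(s)&=i\int_0^\infty a(\Omega)\,\rho(\Omega)^k\,e^{-i\Omega s}\,d\Omega .\end{aligned}}\tag{4}$$
The contour runs from $0$ to $i$ and then horizontally. The terms $\Pi_k$ cancel the poles of $x_c$, and the continuous functions $F_k$ take their place.

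The proof has five steps. Unless stated otherwise, $E=E_0+\hbar\Omega$ with $\operatorname{Im}\Omega=1$, so that $\operatorname{Im}E\ge\hbar/2$. The symbol $o(1)$ refers to $R\to\infty$. Constants in the estimates are independent of $\hbar$ and $\Omega$.

The first step is an exact reduction. The state $x\phi$ is odd, and the odd solution with unit incoming amplitude is $\psi_s=(\psi_d+\psi_u)/(C+1)$. (We shall see that $|C|>1$.) The outgoing Green function on $x>0$ is $(i/\hbar)\psi_s(x_<)\psi_+(x_>)$, so
$$X_R(\Omega)\equiv\int_0^\infty e^{i\Omega s}x_w(s)\,ds=\int_0^R x\,\psi_s\phi\,dx.\tag{5}$$
Inside the well the integrand can be exponentially larger than the integral. As in Landau's method for matrix elements [13], I therefore split the integral and deform the pieces.

Take the $\psi_u$ term from $0$ to $iR$, and then along the circle $|x|=R$. By parity, its straight part equals $\int_{-iR}^0x\psi_d\phi\,dx$, which joins on to the $\psi_d$ term. In the joined integral put $\phi=\chi_d-C_0\chi_-$, and move the $\chi_-$ term on to the circle.

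On both quarter circles the two solutions have opposite exponents, and each arc contributes $-i\pi/2+o(1)$. Next to the real axis there is also a product of like exponents, but it decays along the arc and contributes $o(1)$. Hence
$$\Big(\frac C{C_0}-\kappa\Big)X_R=\frac1{C_0}\int_\Gamma x\,\psi_d\chi_d\,dx-\kappa\int_\cup e^{i\Omega t}x_c(t)\,dt+o(1).\tag{6}$$
Here $\Gamma$ runs from $-i\infty$ to $0$ and then to $R$. The half circle $\cup$ runs from $t_R=t(R)$ to $-t_R$ below the origin, so its integral is $-i\pi+o(1)$.

The second step is to integrate along $\Gamma$, using an off-diagonal hypervirial identity [14]. Let $Y=\psi_d\chi_d$ and $q=E+E_0-2V$. For any smooth $f$, differentiation shows that $Y\,Lf=B'$, where
$$\begin{aligned}L&=\Omega^2+q\,\partial_x^2-V'\partial_x+\tfrac14\hbar^2\partial_x^4,\\ B&=\tfrac12\hbar\Omega f(\psi_d\chi_d'-\psi_d'\chi_d)+\tfrac12f'(qY+\hbar^2\psi_d'\chi_d')+\tfrac14\hbar^2(f'''Y-f''Y').\end{aligned}\tag{7}$$
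We need $Lf\approx x$. Put $\sigma=\operatorname{sgn}\operatorname{Re}\Omega$ and $\nu=\sigma\Omega$, ignoring the single point $\operatorname{Re}\Omega=0$, and define
$$f_0(x)=\int_0^\infty e^{-\nu v}h(x,v)\,dv,\qquad h=\frac12\int_{-v}^vx_c(t+iv')\,dv'=\arctan(x\sinh v).\tag{8}$$
The function $h$ is harmonic in $(t,v)$. Thus $h_{vv}-2Vh_{xx}-V'h_x=0$, which by analyticity holds for all $x>0$. Since $h=0$ and $h_v=x$ at $v=0$,
$$Lf_0=x+(E+E_0)f_0''+\tfrac14\hbar^2f_0''''.$$

For $x\ge\frac12$, explicit differentiation gives $|h_{xx}|+|h_{xxxx}|\lesssim\min(v^2,e^{-v})$. So $f_0''$ and $f_0''''$ are $O(|\Omega|^{-3})$, while $E+E_0=O(\hbar|\Omega|)$. On $[\frac14,\frac12]$, repeated integration by parts in $v$ shows that $f_0-x/\Omega^2$ and its first four derivatives are $O(|\Omega|^{-4})$.

Now take $f=x/\Omega^2$ along $\Gamma$ up to $x=\frac14$, take $f=f_0$ beyond $x=\frac12$, and interpolate with a fixed smooth cutoff. Let $\Gamma_{\rm in}$ be the part of $\Gamma$ before $x=\frac12$. Since $L(x/\Omega^2)=x-V'/\Omega^2$,
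$$|Lf-x|\lesssim\begin{cases}|\Omega|^{-2}\,|x|(1+|x|^2)&\text{on }\Gamma_{\rm in},\\ \hbar\,|\Omega|^{-2}&\text{for }x\ge\tfrac12.\end{cases}\tag{9}$$

The boundary term $B$ vanishes at $-i\infty$. At $x=R$, substitute (3) for both solutions. The products $\psi_\pm\chi_\pm$ cancel to leading order and contribute $o(1)$. The cross terms give
$$B(R)=Ce^{i\Omega t_R}(i\Omega f_0-\dot f_0)-C_0e^{-i\Omega t_R}(i\Omega f_0+\dot f_0)+o(1),$$
where a dot means $d/dt$. With $G_\pm=\int_0^\infty e^{-\nu v}x_c(t\pm iv)\,dv$, Eq. (8) gives $\nu f_0=(G_++G_-)/2$ and $\dot f_0=(G_+-G_-)/2i$. Therefore
$$B(R)=C\,I(t_R)-\kappa C_0\,I(-t_R)+o(1),\qquad I(t)=\int_t^{t+i\sigma\infty}e^{i\Omega t'}x_c(t')\,dt'.\tag{10}$$
By Cauchy's theorem, $I(-t_R)+\int_\cup e^{i\Omega t}x_c\,dt=I(t_R)-2\pi i\,a(\Omega)\,\theta(\operatorname{Re}\Omega)$, with $\theta$ the step function. Equation (6) becomes
$$X_R=I(t_R)+2\pi i\,a(\Omega)\,\theta(\operatorname{Re}\Omega)\frac{\kappa\rho}{1-\kappa\rho}+\frac{\int_\Gamma Y(x-Lf)\,dx}{C-\kappa C_0}+o(1).\tag{11}$$

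No semiclassical approximation has yet been made. Compare (11) with the classical transform $X_R^c=\int_{t_R}^\infty e^{i\Omega t}x_c(t-i0)\,dt$. Rotating its contour to the vertical, we find that $X_R^c$ equals the first two terms of (11), with $\rho$ replaced by $\rho_c=e^{i\tau_0\Omega}$. It remains to find $\rho$ and to bound the third term.

The third step is to find $C$, using the Liouville–Green theorem [15]. Call a path to infinity admissible if it avoids the zeros of $Q$ and the modulus of the relevant exponential $\exp(\pm i\int\sqrt Q\,dx/\hbar)$ does not increase along it. On such a path, the corresponding solution equals $Q^{-1/4}$ times that exponential, with relative error $O\big(\hbar\int|Q^{-1/4}(Q^{-1/4})''\,dx|\big)$. The same is true of its derivative.

Let $V_m$ be the barrier height, take $0\le E<V_m$, and let $b$ be the outer turning point. All zeros of $Q$ are real, so $\xi=\int_b^x\sqrt Q\,dx$ is a Schwarz–Christoffel map of the lower half plane. It takes a region adjoining the barrier on to the half plane $\operatorname{Re}\xi<0$, and the barrier to a segment of the positive imaginary axis.

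From an interior point of that segment, draw rays in the directions $-1+i$ and $-1-i$. The first is admissible for $\psi_d$. The second is admissible for $\psi_-$, so its mirror image in the real $x$-axis is admissible for $\psi_+$. Under the barrier, therefore,
$$\psi_d\simeq e^{i\pi/4}|Q|^{-1/4}e^{(-|\xi|-iA/2)/\hbar},\qquad\psi_+\simeq e^{-i\pi/4}|Q|^{-1/4}e^{(|\xi|-iA/2)/\hbar},$$
where $A(E)=2\lim_{x\to\infty}(\xi-\Phi)$. By (3), their Wronskian is $2iC/\hbar$. This gives
$$C(E)=i\,e^{-iA(E)/\hbar}\,\big[1+O(\hbar)\big].\tag{12}$$

The same paths remain admissible for nearby complex $E$. So (12) holds uniformly on a complex neighborhood of $[0,E_*]$, for any $E_*<V_m$. It also holds uniformly on the quadrant $\operatorname{Re}E,\operatorname{Im}E\ge0$, outside any neighborhood of $[0,V_m]$. In that region the positive real axis is admissible for $\psi_+$, and the negative imaginary axis for $\psi_d$. Their Wronskian at the origin has an exponent analytic in $E$, which must agree with (12) where the two regions overlap.

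We have $A(0)=0$, and $A'=\tau$ is the time of flight from infinity to the barrier and back. Expanding in $E$ on a contour around the cut gives
$$\tau(E)=2\int_b^\infty\frac{dx}{\sqrt Q}=\tau_0\;{}_2F_1(\alpha,1-\alpha;1;E/V_m),\qquad\alpha=\tfrac14,\quad V_m=\tfrac18.\tag{13}$$
Euler's integral expresses $\tau$ as a positive superposition of the functions $(1-\lambda E/V_m)^{-\alpha}$, $0<\lambda<1$. Hence $\tau'>0$ on $[0,V_m)$, and $\tau$ diverges at the barrier top. Also $\operatorname{Im}\tau>0$ in the upper half plane. So $\operatorname{Im}A$ increases along horizontal lines there, eventually like $|E|^{1-\alpha}$. In particular, the integrals $F_k$ converge.

The fourth step is to bound the remainder in (11). I first show that
$$\|(1+|x|^2)\chi_d\|_{L^2(\Gamma_{\rm in})}\lesssim e^{-c/\hbar},\qquad\|\chi_d\|_{L^2(1/2,\infty)}\lesssim1,\tag{14}$$
for some $c>0$. When $|E|\le2\hbar$, the Liouville–Green form of $\psi_d$ holds on the parts of $\Gamma_{\rm in}$ with $|x|\ge\frac14$, and is exponentially small there. At $x=\frac14$ and $x=-\frac i4$, both $\psi_d$ and $\hbar\psi_d'$ are $O(e^{-0.3/\hbar})$. Gronwall's inequality allows growth by at most $e^{1/(4\hbar)}$ between either point and the origin. This proves the first bound.

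For the second, consider the entire function $N(E)=\int_{1/2}^\infty\psi_d\,\overline{\chi_d}\,dx$. The Schrödinger equation gives
$$(E-\overline{E_0})\,N=\tfrac12\hbar^2\big[\psi_d\overline{\chi_d}'-\psi_d'\overline{\chi_d}\big]_{1/2}^\infty.$$
On the circle $|E|=2\hbar$ the right side is $O(\hbar)$, by (12) and the estimate just made. So $N=O(1)$ on the circle, and by the maximum principle $N(E_0)=O(1)$, as required.

We also need $\psi_d$ on the whole line $\operatorname{Im}\Omega=1$, including energies near the barrier top. Here conservation of flux replaces WKB theory. The function $u(y)=\psi_d(-iy)$ obeys $\hbar^2u''=Q(-iy)u$. Multiplying by $\bar u$ and integrating,
$$\hbar\,\overline{\psi_d(0)}\,\psi_d'(0)=-\frac i\hbar\int_0^\infty\big(\hbar^2|u'|^2+Q(-iy)|u|^2\big)\,dy.\tag{15}$$
The imaginary part of (15) is the flux at the origin. The flux at $+\infty$ is $1-|C|^2$, and its derivative along the real axis is $-2\operatorname{Im}E\,|\psi_d|^2/\hbar$. Since $\operatorname{Re}Q(-iy)\ge2\operatorname{Re}E+y^2$,
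$$|C|^2-1\ge\frac{2\operatorname{Im}E}\hbar\|\psi_d\|^2+\frac1\hbar\|yu\|^2+\frac{2\operatorname{Re}E}\hbar\|u\|^2,\tag{16}$$
with all norms in $L^2(0,\infty)$. In particular, $|C|>1$ throughout the open first quadrant of $E$.

If $\operatorname{Re}E<0$, the last term is negative but harmless. Let $n=|\psi_d|^2$. Since $\operatorname{Im}Q(-iy)\ge\hbar$, the real part of (15) gives $n'(0)\ge2\|u\|^2/\hbar$. Moreover $\hbar^2n''\ge4(V-\operatorname{Re}E)\,n$. Hence $n(\frac14)\ge\|u\|^2/(2\hbar)$, and across $[\frac14,\frac34]$ the function $n$ grows exponentially, at a rate $\gtrsim(1+|\operatorname{Re}E|)^{1/2}/\hbar$. For small $\hbar$, the last term in (16) is therefore less than half the first in magnitude.

Finally, consider the part of the positive axis where $-V$ exceeds a large multiple of $1+|E|$. There $\operatorname{Im}\int\sqrt Q\,dx/\hbar$ has bounded variation, so both $\psi_\pm$ have their Liouville–Green forms and $|\psi_\pm|^2$ is of order $1/p$. The cross term in $|\psi_d|^2$ oscillates rapidly. So $\|\psi_d\|^2/|C|^2$ is at least of the order of the flight time through this region, which is $\gtrsim|\Omega|^{-1/4}$. Altogether,
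$$\|\psi_d\|+\|yu\|\lesssim|C|,\qquad1-|\rho|\gtrsim|\Omega|^{-1/4}.\tag{17}$$
By (9), (14), (17) and the Schwarz inequality, the third term of (11) is $O(\hbar|\Omega|^{-7/4})$. This is integrable over the whole line.

The last step is to invert the transform. At fixed $\hbar$, the difference $X_R-X_R^c$ is bounded by a power of $|\Omega|$, uniformly in $R$. To see this, use the flux bound $\|\psi_s\|\le1$ for $x$ up to a large power of $|\Omega|$, and the forms $e_\pm$ beyond. We may therefore remove the cutoff under the inverse transform, and obtain
$$x_w(s)=x_c(s-i0)+i\sum_{k\ge1}\kappa^k\int_i^{i+\infty}a(\Omega)\,(\rho^k-\rho_c^k)\,e^{-i\Omega s}\,d\Omega+O(\hbar).\tag{18}$$
The error is a continuous function, uniformly $O(\hbar)$ for $s\le s_1$.

For $k\le K$, extend the integrals back to $\Omega=0$. By (12) this costs $O(\hbar)$, and it gives $F_k-\Pi_k$.

For $k>K$, turn the classical contour on to the imaginary axis. Take the quantum contour up that axis as far as $i\eta/\hbar$, with $\eta$ small and fixed, and then horizontally. No singularity is crossed, because $|\rho|<1$. At $\Omega=iy$, Eq. (12) gives $\rho=\exp[-\tau_0y+O(\hbar y^2)]$. Thus
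$$|\rho^k-\rho_c^k|\lesssim k\hbar y^2e^{-k\tau_1y},$$
where $\tau_1$ approaches $\tau_0$ as $\eta\to0$. Choosing $(K+1)\tau_1>s_1$, the vertical parts sum to $O(\hbar)$. What remains of both contours is exponentially small, since $\operatorname{Im}A$ increases along the horizontal part. This proves (4).

We can now read off what the particle does. Taking $K=0$,
$$x_w(s)=\frac1{\sin s}+O(\hbar),\qquad0<s\le s_1<\pi.\tag{19}$$
In the last half period, the weak trajectory really does come in from the outside, turn at the barrier and roll away, as Turok described.

For earlier measurements we need the $F_k$. Choose $E_*$ with $\tau(E_*)>s_1$, and deform the contour in $E$ to follow the real axis to $E_*$, rise by $\eta$, and continue horizontally. The integrand decays exponentially beyond $E_*$. The correction factor in (12) is analytic, so the usual method of stationary phase applies to the rest.

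Near the first pole, a stationary point merges with the endpoint. Since $\tau=\pi(1+\frac32E+\dots)$, the phase of $\rho$ is $\pi\Omega+\frac{3\pi}4\hbar\Omega^2+\dots$. Rescaling $\Omega$ by $\hbar^{-1/2}$ gives, for bounded $z$,
$$x_w\big(\pi+\sqrt{3\pi\hbar}\,z\big)=\frac{e^{-i\pi/4}}{\sqrt{3\hbar}}\,e^{-iz^2}\operatorname{erfc}\big(e^{3\pi i/4}z\big)+O(1).\tag{20}$$
The pole has become a Fresnel diffraction pattern. In particular,
$$\operatorname{Im}x_w(\pi)=-\frac1{\sqrt{6\hbar}}+O(1),$$
however long the particle has waited.

There is a simple way to understand this. The spike in $1/\sin(s-i0)=2i\sum_{n\ \rm odd}e^{-ins}$ requires all harmonics to arrive in phase. The quantum transition frequencies are $n-\frac34\hbar n(n+1)+\dots$, so only about $\hbar^{-1/2}$ of them do. The saddle-point spike has width $\ln T/T$. When $T$ is of the order of the lifetime, this is far below the width $\sqrt\hbar$ found here.

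For $s>\pi$, away from multiples of $\pi$, the endpoint of $F_k$ cancels $\Pi_k$ up to $O(\hbar)$. When $k\tau_0<s$ there is also one stationary point, at the energy $\mathcal E_k$ with $k\tau(\mathcal E_k)=s$. The result is
$$\begin{aligned}x_w(s)&=\frac1{\sin s}+\sum_{1\le k<s/\pi}i^{k+1}W_k(s)+O(\hbar^{1/2}),\\ W_k(s)&=\sqrt{\frac{2\pi}{\hbar k\,\tau'(\mathcal E_k)}}\,\exp\Big\{\frac i\hbar\big[kA(\mathcal E_k)-\mathcal E_ks\big]+\frac{is}2+\frac{i\pi}4\Big\}.\end{aligned}\tag{21}$$
Each $W_k$ belongs to a real orbit making $k$ bounces off the outside of the barrier, much as in Gutzwiller's trace formula [16]. These terms exceed the classical trajectory by a factor $\hbar^{-1/2}$. For $\pi<s<2\pi$ there is only one, so no cancellation is possible, and the instantaneous weak value has no classical limit. Since $\tau'>0$, van der Corput's lemma also gives $|x_w|\lesssim\hbar^{-1/2}$ on every compact interval of $s>0$, including the poles.

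The new terms oscillate at frequencies of order $1/\hbar$, so a slower measurement misses them. Let the coupling have a fixed smooth profile $\gamma(s)$, compactly supported in $s>0$. In (18) we have $|\rho-\rho_c|\lesssim\hbar|\Omega|^2$, by (12) for $|\Omega|\le\hbar^{-1/2}$ and trivially beyond. Using (17) and the rapid decay of the transform of $\gamma$,
$$\int\gamma(s)\,x_w(s)\,ds=\int\gamma(s)\,x_c(s-i0)\,ds+O(\hbar).\tag{22}$$
This is the precise sense in which the particle follows the complex classical path. For real $\gamma$, the imaginary part tends to $\pi\sum_k(-1)^k\gamma(k\pi)$. The area under each classical spike survives, although its height does not.

The second example is the cubic potential $V=\frac12x^2-\frac13x^3$, with decay at $-\infty$ and outgoing conditions at $+\infty$. Now
$$x_c=\frac3{2\sin^2(t/2)},\quad\tau_0=2\pi,\quad\kappa=1,\quad a=6i\Omega,\quad\Pi_k=\frac6{(s-2\pi k-i0)^2}.\tag{23}$$
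The solutions $\psi_+,\psi_-,\psi_u,\psi_d$ decay along $\arg x=\pi/5,-\pi/5,3\pi/5,-3\pi/5$. They keep their asymptotic forms at angles less than $3\pi/5$ from these directions. I claim that (4) holds as it stands.

Only the first step needs a new argument. Under a full anticlockwise turn, $\Phi$ and $t$ change sign and $e_+$ becomes $ie_-$. The growing parts of $\psi_d+i\psi_u$ therefore cancel on the negative axis. Hence $\psi_s=(\psi_d+i\psi_u)/(C+i)$ and $C_0=-i$, and the integral in (5) starts at $-R$. Because $\phi$ also decays on the negative axis, it is asymptotic to $e_+$ for $0\le\arg x\le3\pi/2$. Equivalently, it is asymptotic to $ie_-$ for $-\pi\le\arg x\le-\pi/2$.

Move the $\psi_u$ term to the upper half circle, where it gives $i\int_{t_R}^{-it_R}e^{i\Omega t}x_c\,dt+o(1)$. Take the $\psi_d$ term along the circle to $-iR$. From there on, write $\phi=\chi_d+i\chi_-$ and keep the $\chi_-$ part on the circle. The lower half circle gives
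$$i\int_{t_R}^{it_R}e^{-i\Omega t}x_c\,dt=i\int_{-it_R}^{-t_R}e^{i\Omega t}x_c\,dt,$$
up to $o(1)$. The two arcs make up $\cup$, and dividing by $C_0$ yields (6).

In the second step, (8) gives
$$h=\frac{3x\sinh v}{3+x(\cosh v-1)},$$
which satisfies the same bounds. Now $\dot f_0=O(1/t)$, so the $O(t^3)$ errors in (10) still vanish. In the third step, (13) holds with $\alpha=V_m=\frac16$. In the fourth, $Q(-iy)=2E+y^2+\frac23iy^3$ obeys both inequalities used above. The fifth is unchanged.

Thus $x_w=x_c+O(\hbar)$ for $0<s\le s_1<2\pi$, and (22) again holds. Since $\tau=2\pi(1+\frac56E+\dots)$, the double pole is resolved, for bounded $z$, as
$$x_w\big(2\pi+\sqrt\hbar\,z\big)=-\frac6\hbar\int_0^{\infty e^{i\pi/4}}\omega\,e^{5\pi i\omega^2/6-iz\omega}\,d\omega+O(\hbar^{-1/2}).\tag{24}$$
At $z=0$ the leading term is purely imaginary and equals $-18i/(5\pi\hbar)$. For earlier measurements, away from the poles,
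$$x_w(s)=-\frac6\hbar\sum_{1\le k<s/2\pi}(-1)^k\,\mathcal E_k\,W_k(s)+O(\hbar^{-1/2}).\tag{25}$$
The weak value is $O(\hbar^{-3/2})$ on every compact interval of $s>0$.

These results determine what a pointer would record. Take a heavy Gaussian pointer of width $\Delta X$, with momentum $P$ and an impulsive coupling $gPx$. To first order in $g$, its mean momentum shifts by $g\hbar\operatorname{Im}x_w/(2\Delta X^2)$ [3,17]. At the time of the predicted spike, the leading shifts are
$$\delta\langle P\rangle\simeq-\frac g{2\Delta X^2}\sqrt{\frac\hbar6}\quad\text{(quartic)},\qquad\delta\langle P\rangle\simeq-\frac{9g}{5\pi\Delta X^2}\quad\text{(cubic)}.\tag{26}$$
For the metastable ground state, there is no exponential divergence. The quartic shift vanishes as $\hbar\to0$, and the cubic shift tends to a finite limit. Resolving the spike requires a time resolution of order $\sqrt\hbar$ oscillation periods. A coarser experiment would measure (22), and would still detect the imaginary part of the classical path.

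The calculation has limits. It is first order in the pointer coupling, and it keeps $s$ fixed as $\hbar\to0$, although $T$ is arbitrary. A Gaussian initial state also contains excited resonances, and I have not estimated the transients they produce before they decay. The method also uses the fact that the poles of $x_c$ lie on the real time axis. For a potential with a true minimum they need not, and the size of the instantaneous weak value in that case remains open. The same question arises for bubble nucleation, where a weak measurement would probe the continuation of the bounce to times before the bubble appears.
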